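# Intersections of balls and Gromov hyperbolicity: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterji and Niblo proved that a geodesic metric space is Gromov hyperbolic if and only if every intersection of two balls is uniformly close to a ball. We give a short proof from the definitions. It consists of the triangle inequality, an estimate for one quadrilateral, and one induction along a geodesic. If every intersection is within Hausdorff distance $\varepsilon$ of a ball, the space is $1776\,\varepsilon$-hyperbolic.

## 1. Introduction

Throughout, $(X,d)$ is a geodesic metric space, not necessarily complete or proper. Geodesics have unit speed, and $B(x,s)$ is the closed ball. The space is *$\delta$-hyperbolic* if each side of each geodesic triangle lies within distance $\delta$ of the union of the other two sides. The $0$-hyperbolic geodesic spaces are the $\mathbb R$-trees.

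A *lens* is a nonempty intersection $Y=B(x,s)\cap B(y,t)$. Its *width* is
$$w=s+t-d(x,y)\ge 0.$$
Following [CN], $Y$ has *eccentricity at most* $\varepsilon$ if $B(c,R)\subseteq Y\subseteq B(c',R+\varepsilon)$ for some $c,c'\in X$ and $R\ge0$.

**Theorem.** *Let $\delta,\varepsilon\ge 0$.*

1. *If every lens is within Hausdorff distance $\varepsilon$ of a ball, or if every lens has eccentricity at most $\varepsilon$, then $X$ is $1776\,\varepsilon$-hyperbolic.*
2. *If $X$ is $\delta$-hyperbolic, then every lens is within Hausdorff distance $2\delta$ of a ball and has eccentricity at most $2\delta$. If $\delta=0$, every lens is a ball.*

*In particular, $X$ is an $\mathbb R$-tree if and only if every lens is a ball.*

### Previous proofs

Apart from the numerical constant in (1), the theorem is due to Chatterji and Niblo [CN]. The statement about $\mathbb R$-trees was obtained independently by Wenger [W]. Part (2) is easy. I know of two approaches to part (1).

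* **Chatterji and Niblo** adapt the thin-bigon argument of Papasoglu [P] and Pomroy (see the appendix of [CN]). A pigeonhole argument and a multiscale induction show that geodesics diverge. A second induction shows that they diverge exponentially. A case analysis of triangles then gives hyperbolicity. Scaling, as observed by Pansu, gives a constant of the form $K\varepsilon$. The value of $K$ supplied by the estimates in their arXiv version exceeds $2^{2^{6000}}$.
* **Wenger** allows the weaker hypothesis $B(c,R)\subseteq Y\subseteq B(c',\lambda R+\varepsilon)$. He treats the tree case by filling Lipschitz loops with Lipschitz discs and applying Stokes' formula and the metric differentiation theorem of Kirchheim and Korevaar–Schoen. The general case then follows from the characterization of hyperbolicity by asymptotic cones. This gives no explicit constant.

### What is new

The contribution is the proof of (1) in Section 2, together with its constant. The proof invokes no outside result. It uses no divergence functions, quasi-geodesics, differentiation or asymptotic cones, and no criterion for hyperbolicity other than the definition. It has two new steps.

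* A single quadrilateral shows that two geodesics from a common point get closer by a factor of about $2/3$ as we move back along them (Lemma 2(b)).
* This gain pays for moving the endpoint of one geodesic a step along the opposite side of a triangle, so the errors do not accumulate (Lemma 3).

The preliminary estimates in Lemmas 1 and 2(a) have close counterparts in [CN] and in [W, Remark 3.2 and Lemma 3.3]. The proof of (2) in Section 3 is that of [CN]. All are proved here in full. Section 4 is not needed for the Theorem. It shows that the same method also gives Wenger's generalization.

## 2. Proof of part (1)

### Step 1. Narrow lenses are small

**Lemma 1.** *Under either hypothesis of (1), a lens of width $w$ has diameter at most $2w+6\varepsilon$.*

*Proof.* Let $Y=B(x,s)\cap B(y,t)$. Either hypothesis provides a ball $B(c,R)$ with
$$\operatorname{diam}Y\le 2R+2\varepsilon\qquad\text{and}\qquad B(c,R)\subseteq B(x,s+\varepsilon)\cap B(y,t+\varepsilon).$$
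If $x\in B(c,R)$, then $d(x,y)\le t+\varepsilon$, so $\operatorname{diam}Y\le 2s\le 2w+2\varepsilon$.

Otherwise, let $u$ be the point at distance $R$ from $c$ on a geodesic from $c$ to $x$. Then
$$d(x,y)\le d(x,u)+d(u,y)\le (s+\varepsilon-R)+(t+\varepsilon).$$
So $R\le w+2\varepsilon$, and $\operatorname{diam}Y\le 2w+6\varepsilon$. ∎

It suffices to prove (1) for $\varepsilon>0$, since the case $\varepsilon=0$ follows by letting $\varepsilon\to0$. Divide the metric by $6\varepsilon$. Then
$$\textit{every lens of width } w \textit{ has diameter at most } 2w+1. \tag{L}$$
Using only (L), we show that $X$ is $296$-hyperbolic. This proves (1), because $6\cdot296=1776$.

### Step 2. Close geodesics get closer

Let $\alpha,\beta$ be geodesics starting at the same point. Call them *$r$-close up to $t$* if both have length at least $t$ and
$$d(\alpha(s),\beta(s))\le r\qquad\text{for all } 0\le s\le t.$$
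For $t<0$ the condition is vacuous. It remains true if we increase $r$ or decrease $t$.

**Lemma 2.** *Let $\alpha,\beta$ be geodesics from $o$ to $p,q$ respectively.*

*(a) They are $(2d(p,q)+1)$-close up to $\min\{d(o,p),d(o,q)\}$.*

*(b) If they are $r$-close up to $t$, where $r\ge0$, then they are $\frac{2r+5}{3}$-close up to $t-r$.*

*Proof.* Suppose that $s\le u$ and that $\alpha(s)$ and $\beta(u)$ are defined. Put $\rho=d(\alpha(s),\beta(u))$, so that $\rho\ge u-s$. Both $\alpha(s)$ and $\beta(s)$ lie in the lens $B(o,s)\cap B(\beta(u),\rho)$. Hence (L) gives
$$d(\alpha(s),\beta(s))\le 2\big[\,d(\alpha(s),\beta(u))-(u-s)\,\big]+1. \tag{$*$}$$

(a) By symmetry, assume $d(o,p)\le d(o,q)$. Take $u=d(o,q)$. For $s\le d(o,p)$ we have $d(\alpha(s),q)\le (u-s)+d(p,q)$. Now apply $(*)$.

(b) Let $0\le s\le t-r$. All four sides of the quadrilateral
$$\alpha(s),\quad \alpha(s+r),\quad \beta(s+r),\quad \beta(s)$$
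have length at most $r$. Its diagonals have lengths
$$e=d(\alpha(s),\beta(s+r)),\qquad f=d(\beta(s),\alpha(s+r)).$$
By symmetry, assume $e\le f$. The lens $B(\alpha(s),r)\cap B(\beta(s+r),r)$ has width $2r-e$ and contains the other two vertices. By (L),
$$e\le f\le 2(2r-e)+1.$$
Thus $e-r\le (r+1)/3$. Now $(*)$ with $u=s+r$ gives
$$d(\alpha(s),\beta(s))\le 2(e-r)+1\le \frac{2r+5}{3}. \qquad ∎$$

### Step 3. Moving an endpoint

**Lemma 3.** *Any geodesics $\alpha,\beta$ from $o$ to $p,q$ respectively are $35$-close up to*
$$t=d(o,p)-d(p,q)-226.$$

*Proof.* First suppose $d(p,q)\le35$. By Lemma 2(a), the geodesics are $71$-close up to $\min\{d(o,p),d(o,q)\}$. Seven applications of Lemma 2(b), rounding up, improve the closeness constant as follows:
$$71\to49\to35\to25\to19\to15\to12\to10.$$
The total length lost is $71+49+35+25+19+15+12=226$. Therefore:

> (†) Two geodesics from $o$ whose endpoints are at most $35$ apart are $10$-close up to the length of the shorter one minus $226$.

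Both $\alpha$ and $\beta$ have length at least $d(o,p)-d(p,q)$, so (†) proves the lemma in this case.

Now suppose $d(p,q)>35$, and use induction on $\lceil d(p,q)/35\rceil$. Let $q'$ be the point at distance $35$ from $q$ on a geodesic from $p$ to $q$. Let $\gamma$ be a geodesic from $o$ to $q'$.

* Since $d(p,q')=d(p,q)-35$, the induction hypothesis says that $\alpha,\gamma$ are $35$-close up to $t+35$. By Lemma 2(b), they are $25$-close up to $t$.
* Both $\gamma$ and $\beta$ have length at least $d(o,p)-d(p,q)$. By (†), they are $10$-close up to $t$.

Since $25+10=35$, the geodesics $\alpha,\beta$ are $35$-close up to $t$. ∎

### Conclusion

Take a geodesic triangle with vertices $o,y,z$. Let $\alpha$ and $\beta$ be its sides from $o$ to $y$ and from $o$ to $z$. Put
$$T=\tfrac12\big(d(o,y)+d(o,z)-d(y,z)\big).$$
The numbers $d(o,y)-T$ and $d(o,z)-T$ are nonnegative and sum to $d(y,z)$. So the third side contains a point $m$ with
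$$d(o,y)-d(y,m)=T=d(o,z)-d(z,m).$$
Fix a geodesic from $o$ to $m$. By Lemma 3, both $\alpha$ and $\beta$ are $35$-close to it up to $T-226$. Hence they are $70$-close to each other up to $T-226$.

It follows that for $0\le s\le T$, the point $\alpha(s)$ is within $226+70=296$ of $\beta(\max\{0,s-226\})$.

The rest of $\alpha$ has length $\frac12\big(d(y,o)+d(y,z)-d(o,z)\big)$. The same argument, based at $y$ instead of $o$, puts it within $296$ of the side from $y$ to $z$. The triangle and the side $\alpha$ were arbitrary, so $X$ is $296$-hyperbolic. This proves (1). ∎

## 3. Proof of part (2)

Let $X$ be $\delta$-hyperbolic, and let $Y=B(x,s)\cap B(y,t)$ be a lens of width $w$. If $|s-t|\ge d(x,y)$, then one ball contains the other and $Y$ is a ball.

Otherwise put $R=w/2$. A geodesic from $x$ to $y$ contains a point $c$ with $d(x,c)=s-R$ and $d(y,c)=t-R$. The triangle inequality gives $B(c,R)\subseteq Y$.

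Let $z\in Y$, and complete this geodesic to a triangle with vertices $x,y,z$. The point $c$ is within $\delta$ of a point $v$ on one of the other two sides. By symmetry, assume $v$ is on the side from $x$ to $z$. Then
$$d(c,z)\le\delta+d(x,z)-d(x,v)\le \delta+s-(s-R-\delta)=R+2\delta.$$
Thus
$$B(c,R)\subseteq Y\subseteq B(c,R+2\delta).$$
Since $X$ is geodesic, every point of $B(c,R+2\delta)$ is within $2\delta$ of $B(c,R)$. This proves (2) and completes the proof of the Theorem. ∎

## 4. Supplement: Wenger's generalization

The proof of Lemma 2(b) relies on the coefficient $2$ in (L). For a larger coefficient, one iterates the quadrilateral estimate. The iteration compares an early and a late crossing from one geodesic to the other. That idea comes from Papasoglu's argument [P], as presented in [CN].

**Proposition** (cf. [W, Theorem 1.1 and Corollary 1.3]). *Let $\lambda\ge1$ and $\varepsilon\ge0$. Suppose every lens $Y$ satisfies $B(c,R)\subseteq Y\subseteq B(c',\lambda R+\varepsilon)$ for some $c,c'\in X$ and $R\ge0$. Then $X$ is $K\varepsilon$-hyperbolic, where $K$ depends only on $\lambda$.*

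*Proof.* The argument of Lemma 1 shows that either $\operatorname{diam}Y\le2w$ or $R\le w$. So $\operatorname{diam}Y\le\mu w+2\varepsilon$, where $\mu=2\lambda$. As before, we may assume $\varepsilon>0$ and rescale so that
$$\operatorname{diam}Y\le\mu w+1.$$
Then $(*)$ and Lemma 2(a) hold with the coefficient $\mu$ in place of $2$, by the same proofs. Put $k=\mu+1$, and choose $n$ with $\mu(1-1/\mu)^n\le\frac12$. We replace Lemma 2(b) by the following statement.

> (b′) If $\alpha,\beta$ are $r$-close up to $t$, where $r\ge1$, then they are $(r/2+k)$-close up to $t-2^nr$.

To prove it, let $P(\ell,g)$ be the assertion
$$d(\alpha(s),\beta(s+\ell))\le \ell+g\qquad\text{for all }0\le s\le t-\ell.$$
We are given $P(0,r)$. Assume $P(\ell,g)$ with $\ell\ge0$ and $1\le g\le r$. Put $\ell'=2\ell+g$ and let $0\le s\le t-\ell'$.

The points $\alpha(s+\ell+g)$ and $\beta(s+\ell)$ both lie in the lens
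$$B(\alpha(s),\ell+g)\cap B(\beta(s+\ell'),\ell+g).$$
They are at least $g$ apart, because their distances from $\alpha(0)$ differ by $g$. Hence
$$g\le\mu\big[\ell'+g-d(\alpha(s),\beta(s+\ell'))\big]+1.$$
This gives $P(\ell',g')$, where $g'-1=(1-1/\mu)(g-1)$. After $n$ steps we obtain $P(\ell,g)$ with $\ell\le2^nr$ and $\mu g\le r/2+\mu$. Now $(*)$ gives (b′).

Put $L=2^n\cdot8k$. The iterates of $r\mapsto r/2+k$ converge to $2k$. So Lemma 2(a) and (b′) give a constant $M=M(\lambda)$ with the following property, which replaces (†). Two geodesics from $o$ whose endpoints are at most $L$ apart are $3k$-close up to the length of the shorter one minus $M$.

Also, by (b′), geodesics that are $8k$-close up to $t+L$ are $5k$-close up to $t$. Since $5k+3k=8k$, the induction of Lemma 3 goes through with steps of length $L$. It shows that geodesics from $o$ to $p,q$ are $8k$-close up to $d(o,p)-d(p,q)-M$. The conclusion of Section 2 then shows that the rescaled space is $(16k+M)$-hyperbolic. So we may take $K=2(16k+M)$. ∎
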